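\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{colon}{8pt}{8pt}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\ \rule{5pt}{5pt}\par\medskip}
\newcommand{\tM}{\tilde M}
\newcommand{\tom}{\tilde\omega}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\Env}{\operatorname{Env}}

\begin{document}
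\begin{center}
{\LARGE\bf Locally conformally K\"ahler currents\\[3mm] and blow-ups}\\[5mm]
{\bf Keywords:} Locally conformally K\"ahler manifold, positive current, Fujiki class C.

{\bf 2020 Mathematics Subject Classification:} 53C55, 32U40, 32J27.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An LCK current on a compact complex manifold is a $(1,1)$-current $\Xi$ which dominates a Hermitian form and satisfies $d\Xi=\theta\wedge\Xi$ for a closed 1-form $\theta$. We prove that a manifold with an LCK current becomes locally conformally K\"ahler after finitely many blow-ups, provided that the class of $\theta$ is proportional to a rational one. This is the LCK counterpart of the Demailly--P\u aun characterization of Fujiki class C. For such $\theta$, it settles the remaining half of a question of Ornea, Verbitsky and Vuletescu.
\end{abstract}

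\tableofcontents

\section{Introduction}

\subsection{LCK currents and LCK modifications}

Throughout, $M$ is a compact connected complex manifold of dimension $n\geq2$. A Hermitian form $\omega$ on $M$ is {\bf locally conformally K\"ahler} (LCK) if $d\omega=\theta\wedge\omega$ for a closed real 1-form $\theta$, the {\bf Lee form}. The following singular version was introduced in \cite{OVV}.

\begin{definition}
An {\bf LCK current} with Lee form $\theta$ is a real $(1,1)$-current $\Xi$ which dominates a Hermitian form and satisfies $d\Xi=\theta\wedge\Xi$. Its {\bf rank} is the rank of the group of periods of $\theta$.
\end{definition}

The rank is at most one exactly when $[\theta]$ is a real multiple of a rational class. In rank zero we recover K\"ahler currents. By a theorem of Demailly and P\u aun \cite{DP}, these exist precisely on the manifolds bimeromorphic to K\"ahler ones. Ornea, Verbitsky and Vuletescu asked whether this survives in LCK geometry (\cite[\S1.3]{OVV}; see also \cite[\S37.7.2]{OV}).

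\begin{question}\label{q}
Are the following conditions equivalent?
\begin{description}
\item[(i)] $M$ is bimeromorphic to an LCK manifold.
\item[(ii)] $M$ carries an LCK current.
\end{description}
\end{question}

Shimobe \cite{S} showed that (i) does not imply (ii): blowing up a positive-dimensional submanifold of a Vaisman manifold gives a counterexample. The converse asks one to manufacture a smooth metric from an arbitrary current. To my knowledge it was available only under an additional hypothesis on the current \cite{S}. In rank one no such hypothesis is needed.

\begin{theorem}\label{main}
Let $\theta$ be a closed real 1-form on $M$ whose class is a real multiple of a rational class. The following are equivalent.
\begin{description}
\item[(a)] $M$ carries an LCK current with Lee form $\theta$.
\item[(b)] There is a modification $\mu:M'\to M$ such that $M'$ has an LCK metric with Lee form $\mu^*\theta$.
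\end{description}
Moreover, $\mu$ can be taken to be a composition of blow-ups along smooth centres on which the pullback of $\theta$ is exact.
\end{theorem}

\begin{proof} See \S\ref{s-end}. \end{proof}

\subsection{Positive currents on the K\"ahler covering}

For a K\"ahler current, one approximates by a current with analytic singularities \cite{D1} and then resolves them. This approximation discards the Lelong numbers below a fixed threshold. An LCK current becomes closed only on a covering, and the deck group rescales its Lelong numbers, so no threshold is invariant.

\begin{example}
The current $dd^c|z|^2+\sum_{k\in\mathbb Z}4^k[z_1=2^k]$ on $\mathbb C^n\setminus0$ defines an LCK current on the Hopf manifold $(\mathbb C^n\setminus 0)/\langle z\mapsto2z\rangle$. It has poles along the image of $\{z_1=1\}$, which is Zariski dense.
\end{example}

There are thus two difficulties. The poles may lie along non-compact subvarieties of the covering, and these cannot be blown up. Also, compact poles may form infinite chains, along which approximations with different thresholds have to be matched.

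We use the fact that one end of the covering has infinite volume, while the other is negligible. On a non-compact subvariety running into the large end, we show that positivity at infinity implies pseudoeffectivity (Proposition \ref{morse}). This is a non-compact relative of the transcendental Morse inequalities of Popovici \cite{P} and Tosatti \cite{T}, proved here by a viscosity argument. On the covering itself, we create arbitrarily strong poles at an arbitrarily small cost in positivity (Proposition \ref{poles}), in the spirit of the mass concentration of \cite{DP}. These poles serve as cut-off functions. The gluing along pinched neighbourhoods follows an idea of Collins and Tosatti \cite{CT}.

\subsection{Locally conformally class C}

In \cite{OVV}, manifolds satisfying (i) are said to be of {\bf locally conformally class C}. The hypothesis of Theorem \ref{main} is automatic when $b_1(M)\leq1$.

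\begin{corollary}
A compact complex manifold with $b_1\leq1$ which carries an LCK current is of locally conformally class C.
\end{corollary}

Our proof uses the compactness of the level sets of a primitive of $\theta$ on the covering. It does not cover currents of rank at least two, and for those we leave (ii)$\Rightarrow$(i) open.

\section{Regularization of LCK currents}

From now on $\Xi$ is an LCK current of rank one. Let $\tM\to M$ be the infinite cyclic covering on which $\theta$ is exact. Choose a generator $\gamma$ of the deck group, a number $\lambda>1$ and a smooth proper function $\rho:\tM\to\mathbb R$ such that
\[
\theta=-d\log\lambda^\rho,\qquad \rho\circ\gamma=\rho+1 .
\]
A form or current $\eta$ on $\tM$ is {\bf automorphic} if $\gamma^*\eta=\lambda\eta$. Automorphic functions are the fixed points of the shift $Sf:=\lambda^{-1}f\circ\gamma$.

Fix a Hermitian form $\omega$ on $M$ with $\Xi\geq2\omega$, and put $\tom=\lambda^\rho\omega$. Distances are measured with $\omega$. The current $\lambda^\rho\Xi$ is closed and automorphic. Patching its local potentials, we write
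\begin{equation}\label{setup}
\lambda^\rho\Xi=\alpha+dd^cV\geq2\tom ,
\end{equation}
where $\alpha$ is smooth, closed and automorphic, and $V\leq0$ is quasi-plurisubharmonic (quasi-psh) and automorphic. Its Lelong numbers satisfy $\nu(V,x)\leq C\lambda^{\rho(x)}$. Hence $\rho$ is bounded below on each {\bf Lelong set} $\{\nu(V,\cdot)\geq c\}$, $c>0$. These sets are analytic by Siu's theorem.

\begin{definition}
For $0<\e\leq2$, let $\Env_\e$ be the largest quasi-psh function $f\leq0$ on $\tM$ with $\alpha+dd^cf\geq\e\tom$.
\end{definition}

Since $S$ permutes the competitors, $\Env_\e$ is automorphic, and so it defines an LCK current. The competitors themselves need not be automorphic.

A function has {\bf analytic singularities} of type $(\J,c)$, where $\J$ is a coherent ideal, if on any smooth modification making $\J$ invertible it is locally $c\log|s|$ plus a smooth function, $s$ being a generator of $\J$. Theorem \ref{main} will follow from two results.

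\begin{theorem}\label{thmA}
For some $\e>0$, all irreducible components of the Lelong sets of $\Env_\e$ are compact.
\end{theorem}

\begin{proof} See \S\ref{s-glue}. \end{proof}

\begin{theorem}\label{thmB}
There are $\e>0$ and a compactly supported function $\Psi$ on $\tM$ with analytic singularities such that
\[
\alpha+dd^c\sum_{k\in\mathbb Z}S^k\Psi\geq\e\tom .
\]
\end{theorem}

\begin{proof} See \S\ref{s-glue}. \end{proof}

\begin{corollary}
If $\tM$ has no compact subvariety of positive dimension, then $M$ itself is LCK.
\end{corollary}

\begin{proof}
The poles in Theorem \ref{thmB} are then isolated, and finite in number modulo $\gamma$. Near each of them, replace a local potential by its regularized maximum with $|z|^2-C$, for $C$ large.
\end{proof}

\section{The proofs}

We write $\J(f)$ for the ideal of germs $h$ with $|h|^2e^{-2f}$ integrable, $P(f)$ for $\{f=-\infty\}$, and $\nu(f,Z)$ for the generic Lelong number along an irreducible $Z$. The closed 1-neighbourhood of a compact set $K$ is $K^+$. For a closed set $Y\subset\tM$, put
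\[
\ell_Y=\min(\log d(\cdot,Y),-1).
\]
If $Y$ is analytic and $K$ is compact, there is a quasi-psh $\hat\ell_Y\leq0$ with analytic singularities and polar set $Y$, such that $N\ell_Y\leq\hat\ell_Y\leq\ell_Y$ on $K$ for some $N$. This follows from \cite[Lemma 2.1]{DP} and the \L ojasiewicz inequality. When $Y$ is compact we take $\hat\ell_Y$ with compact support. Finally, for a fixed small $t_0>0$, put
\[
\K_cf(x)=\inf_{0<t<t_0}\Big(\sup_{B(x,t)}f-c\log t\Big).
\]

\subsection{Regularization with a fixed threshold}

\begin{lemma}\label{reg}
Let $\eta$ be a smooth real $(1,1)$-form with $\lambda^{-\rho}\eta$ bounded in $C^1$. Let $\delta>0$, and let $s<s'$ or $s=s'=-\infty$. There is a constant $A$ with the following property. For all $\e,c>0$, every quasi-psh $f\leq0$ on $\{\rho>s\}$ with $dd^cf\geq\e\eta$ has two regularizations $f_c,f^c\leq0$ on $\{\rho>s'\}$, satisfying
\begin{gather*}
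dd^cf_c,\ dd^cf^c\ \geq\ \e\eta-\delta\e\tom-Ac\,\omega,\\
f-\xi\leq f_c\leq\K_{nc}f+\xi,\qquad |f^c-\K_cf|\leq\xi,\qquad\text{where }\xi=A(c+\e\lambda^\rho).
\end{gather*}
The function $f_c$ has analytic singularities of type $(\J(f/c),c)$. In particular, $\nu(f,\cdot)\geq c$ on $P(f_c)$.
\end{lemma}

\begin{proof}
This is Demailly's gluing procedure \cite{D1}. We go through it because we need uniform constants, and later the local pieces.

Cover $M$ by finitely many balls of small radius $r$, in coordinates unitary at the centre, and lift them to $\tM$. Let $B_j''\subset B_j'\subset B_j$ be the concentric balls of radii $r,2r,3r$, and let $w_j$ be the value of $\e\lambda^\rho$ at the centre. In this proof the constants $C$ do not depend on $r$. Choose a Hermitian quadratic form $q_j$ with $\e\eta-Crw_j\omega\leq dd^cq_j\leq\e\eta$ on $B_j$. Then $\phi_j=f-q_j$ is psh. Let $\Hh_j$ be the space of holomorphic functions on $B_j$ which are $L^2$ for the weight $e^{-2\phi_j/c}$. Let $F_j$ be an orthonormal basis, viewed as a map to $\ell^2$. It generates $\J(f/c)$. We use
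\[
R_j=c\log|F_j|\quad\text{for }f_c,\qquad
R_j=\inf_{0<t<r^2}\Big(\sup_{|z'-z|\leq t}\phi_j(z')-c\log t\Big)\quad\text{for }f^c .
\]
The second function is psh by Kiselman's minimum principle \cite{K}.

Let $x\in\overline{B_j'}\cap\overline{B_l'}$. On $B(x,r/2)$ we have $q_j-q_l=\operatorname{Re}h+O(r^3w_j)$ with $h$ holomorphic. Given a unit vector $\sigma\in\Hh_j$ and $d\geq0$, cut off $\sigma e^{h/c}$ and solve $\bar\partial$ on $B_l$ with the additional weight $|z-x|^{-2(n+d+1)}$. This gives $\sigma'\in\Hh_l$ with
\begin{equation}\label{compare}
c\log\|\sigma'\|\leq C_d(c+r^3w_j),\qquad
\sigma'-\sigma e^{h/c}\in\m_x^{d+1}\cap\m_x\J(f/c)_x .
\end{equation}
Membership in $\m_x\J(f/c)_x$ is Skoda's division theorem \cite[Ch. VIII]{D3}. With $d=0$ we see that $R_j+q_j$ and $R_l+q_l$ differ at $x$ by at most $C(c+r^3w_j)$. The same holds for the second choice of $R_j$, because a ball in one chart contains the ball of half its radius in the other. Put
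\[
u_j=q_j-C_1(c+r^3w_j)|z|^2/r^2-C_2r^2\e\lambda^\rho-A_1c .
\]
For $C_1$ large, $R_j+u_j\leq R_l+u_l-3c$ near $\partial B_j'\cap\overline{B_l''}$. Hence the regularized maximum, with parameter $c$, of the functions $(R_j+u_j)|_{B_j'}$ is quasi-psh \cite[Ch. I, \S5]{D3}. It is negative for large $C_2$ and $A_1=A_1(r)$, and it has the required Hessian for small $r$. The lower and upper bounds for $f_c$ come from the Ohsawa--Takegoshi theorem and the mean value inequality. Those for $f^c$ follow from its definition.
\end{proof}

Apply the lemma to $V$, with $\eta=2\tom-\alpha$, $\e=1$ and $\delta=1/2$. For a small $c_0$, the function $v:=V_{c_0}$ satisfies
\begin{equation}\label{v}
\alpha+dd^cv\geq\tom,\qquad V-C\lambda^\rho\leq v\leq0\qquad\text{on }X:=\{\rho>-1\}.
\end{equation}
Fix $s_0\leq-1$ such that $P(v)\subset\{\rho\geq s_0\}$.

Let $\A$ be the class of quasi-psh functions $f\leq0$, defined on some $\{\rho>s\}$ with $s<s_0$, such that $dd^cf\geq-C\tom$, the set $P(f)$ is analytic, and locally $N\ell_{P(f)}\leq f\leq N+\ell_{P(f)}/N$ for some $N$. This class contains each $V_c$, and is closed under sums and maxima.

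\begin{lemma}\label{jets}
Let $\J=\J(f/c)$, where $f\in\A$ or $f=V$. If the set
\[
\{x:\ \dim\J_x/(\J_x\cap\m_x^{d+1})<p\}
\]
is nowhere dense, then on some $\{\rho>s\}$, $s<s_0$, it is the polar set of a function in $\A$.
\end{lemma}

\begin{proof}
By the $L^2$ estimates, the $d$-jet map of $\Hh_j$ at $x$ has image $\J_x/(\J_x\cap\m_x^{d+1})$. Let $\Delta_j(x)$ be the norm of its $p$-th exterior power. The functions $\log\Delta_j$ are psh and at most $C\lambda^\rho$ on $B_j'$. By \eqref{compare} they differ by at most $C\lambda^\rho$ on overlaps. Glue the functions $\log\Delta_j-C'w_j(1+|z|^2/r^2)$ as above.
\end{proof}

\subsection{Monge--Amp\`ere masses}

For a smooth closed real $(1,1)$-form $b$ on a $k$-dimensional manifold, write $b_u=b+dd^cu$. We call $u$ $b$-psh if $b_u\geq0$. Products of such currents are non-pluripolar products, and so are local in the plurifine topology \cite{BT,BEGZ}. We use three local facts.

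\begin{description}
\item[(P1)] If $u\leq u'$ are $b$-psh, then $b_u^k\leq b_{u'}^k$ on $\{u=u'\}$.
\item[(P2)] Let $u'$ be the largest $b$-psh function below $\min(u,f)$, where $u$ is quasi-psh and $f$ is continuous. Then $b_{u'}^k$ vanishes on $\{u'<\min(u,f)\}$.
\item[(P3)] If $u$ is $b$-psh, $f$ is semiconcave and $u\leq f$, then $1_{\{u=f\}}b_u^j=1_{\{u=f\}}b_f^j$ for all $j$. The right side is the $L^\infty_{\rm loc}$ form computed from the almost everywhere defined Hessian of $f$.
\end{description}

For (P1) and (P2) see \cite{BT,DDL}. For $f\in C^{1,1}$, (P3) and its version for mixed products are due to Di Nezza and Trapani \cite{DT}. The semiconcave case reduces to that one as follows. At a contact point $x$, let $q\geq f$ be a tangent paraboloid of uniform opening, with $q-f$ convex. By the submean inequality for $u$, the mean of $q-f$ on $B(x,t)$ is $O(t^2)$. Hence $q-f\leq C|z-x|^2$. A sup-convolution of $f$ with small parameter is therefore equal to $f$ on the contact set. It is also $C^{1,1}$ and at least $f$ \cite{LL}.

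Let $\Omega\geq0$ be smooth and closed. If $u_1,\dots,u_k\leq0$ are bounded, $\Omega$-psh, and vanish outside a relatively compact Borel set $E$, then (P3) and Stokes' theorem give
\begin{equation}\label{mass}
\int_E\Omega_{u_1}\wedge\dots\wedge\Omega_{u_k}=\int_E\Omega^k .
\end{equation}
Let $G,\phi\leq0$ be $\Omega$-psh, with $\phi$ smooth and compactly supported. Applying \eqref{mass} to $\max(G,\phi)$, we get
\begin{equation}\label{count}
\int_{\{G<\phi<0\}}\Omega_\phi^k\leq\int_{\{G<0,\ \phi<0\}}\Omega^k .
\end{equation}
We shall use this with the functions
\begin{equation}\label{test}
\phi=\frac c2\sum_{i=1}^p\chi_i\log(|z-x_i|^2+t_i^2),\qquad 0<t_i<t_0,
\end{equation}
where the $\chi_i$ are cut-offs in disjoint charts of a fixed small size around points $x_i\in\tM$. They satisfy $dd^c\phi\geq-Cc\,\omega$. On $B(x_i,t_i)$ we have $c\log t_i\leq\phi<0$ and $dd^c\phi\geq c\,t_i^{-2}\omega/C$.

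\subsection{Non-compact subvarieties}

\begin{proposition}\label{morse}
Let $Z\subset\tM$ be a closed, irreducible, non-compact subvariety of dimension $k$ on which $\rho$ is bounded below, and let $\hat Z\to Z$ be a resolution. Let $a,\beta$ be smooth closed real $(1,1)$-forms on $\hat Z$. Assume that $\beta\geq\tom$, that $a\geq-A\beta$ for some $A>1$, and that $a\geq0$ outside a compact set $K$. Then for each $\tau>0$ there is an $(a+\tau\beta)$-psh function $w\leq0$ with the following property: for every $c>0$, $\rho$ is bounded on the set of points at which $\hat Z\to\tM$ is an immersion and $\nu(w,\cdot)\geq c$.
\end{proposition}

\begin{proof}
Put $\Omega=a+3A\beta$ and $D(u)=\int_{\{u<0\}}\Omega^k$. By Lelong's lower bound for the volume of $Z$ in a ball, $\int_{\hat Z}\Omega^k=\infty$.

It suffices to find $w$ with $D(w)<\infty$. Indeed, suppose $\nu(w,\cdot)\geq c$ at $p$ immersion points which are far from each other and have $\rho$ large. Apply \eqref{count} to \eqref{test}, with $c/2$ in place of $c$ and small radii. This gives $pc^k\leq CD(w)$.

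We call {\em step} a smooth function $h=-H\chi(\rho-R)$ with values in $[-H,0]$, equal to $-H$ for $\rho\leq R$ and to $0$ for $\rho\geq R+1$. For fixed $H$ and $R\to\infty$, we have $dd^ch\geq-o(1)\beta$. Let $u\leq0$ be $\Omega$-psh. Applying \eqref{mass} to $\max(u,h)$ and $\max(u,h,-T)$, we see that
\begin{equation}\label{finite}
\text{any product of }\Omega,\ \Omega_u,\ \Omega_{\max(u,-T)}\text{ has mass at most }D(u)\text{ on }\{u<0\}.
\end{equation}

Call $s\in(0,A]$ {\em good} if there is an $(a+s\beta)$-psh $u\leq0$ with $D(u)<\infty$. The number $A$ is good. Given a good $s$ and such a $u$, we show that $s'=s-s/4k$ is good, which will finish the proof. Put
\[
a'=a+s'\beta,\qquad b=a+(s+s/4k)\beta=a'+\tfrac s{2k}\beta .
\]

1. {\em A Perron envelope.} For $H>0$, consider the upper semicontinuous functions $\hat Z\to[-H,0]$ which satisfy $a'+dd^c(\cdot)\geq0$ in the viscosity sense at each point where they exceed $-H$. Let $w_H$ be their supremum. By Perron's method \cite[\S4]{CIL}, $w_H$ belongs to this family, and its lower semicontinuous envelope $w_*$ is a supersolution. That is, if a $C^2$ function $q$ touches $w_*$ from below at a point where $w_*<0$, then $a'+dd^cq$ is not positive definite there. Steps with large $R$ belong to the family, so $w_H$ has compact support.

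For $H'>H$, the function $\max(w_{H'},-H)$ belongs to the family. Hence $w_H$ decreases as $H\to\infty$. The limit $w$ is a subsolution wherever it is finite, so it is $a'$-psh or identically $-\infty$. We shall bound $D(w_H)$ independently of $H$. This gives $D(w)<\infty$, and excludes $w\equiv-\infty$.

2. {\em A semiconcave supersolution.} Fix $H$ and a Hermitian form $\hat\omega$ on $\hat Z$. Let $\Delta(x,y)$ be smooth, positive off the diagonal, and equal to the squared distance near it. For $\kappa>0$ and $t>0$ very small, put
\[
f(x)=\inf_y\big(w_*(y)+\kappa\log(1+\Delta(x,y)/t^2)\big).
\]
This function is semiconcave and compactly supported, and $-H\leq f\leq w_H$. The minimizing $y$ tends to $x$ uniformly as $t\to0$. In a chart, the Hessian of $x\mapsto\log(1+\Delta(x,x+\zeta)/t^2)$ is bounded uniformly in $t$ and in small $\zeta$. Translate test functions from $x$ to $y$. We find that $a'+dd^cf-C\kappa\hat\omega$ fails to be positive definite almost everywhere on $\{f<0\}$, with $C$ independent of $\kappa$.

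Let $u'$ be the largest $b$-psh function below $\min(u,f)$. Since $b_u\geq(s/4k)\beta$, we have $u+h\leq u'\leq u$ for a suitable step $h$. In particular $D(u')<\infty$.

If $\sigma\geq0$ and $\sigma_0>0$ are $(1,1)$-forms and $\sigma-\sigma_0$ is not positive definite, diagonalization gives $\sigma^k\leq k\sigma_0\wedge\sigma^{k-1}$. So by (P3),
\[
b_{u'}^k\leq(\tfrac s2\beta+Ck\kappa\hat\omega)\wedge b_{u'}^{k-1}\quad\text{on }\{u'=f<0\}.
\]
On this set $u'\geq-H$, so the term with $\hat\omega$ has mass $O(\kappa)$ by the Chern--Levine--Nirenberg inequality. Choose $\kappa$ so that this mass is at most 1. Then (P1) and (P2) give
\begin{equation}\label{abp}
\int_{\{u'<0\}}b_{u'}^k\leq\int_{\{u<0\}}b_u^k+\frac s2\int_{\{u'<0\}}\beta\wedge b_{u'}^{k-1}+1 .
\end{equation}

3. {\em Stokes' theorem.} We claim that $b_u^j\wedge\beta^{k-j}$ and $b_{u'}^j\wedge\beta^{k-j}$ have the same mass on $\{u'<0\}$. They agree on $\{u'=0\}$ by (P3). So it suffices to compare their masses on a compact neighbourhood $K'$ of the support of $h$. For small $\delta>0$ and large $L$, the functions
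\[
v_1=\max(u,(1-\delta)u'-L),\qquad v_2=\max(u',(1-\delta)u'-L)
\]
are $b'$-psh, where $b'=b+\delta A\beta$. They coincide outside the support of $h$, and also on $\{u'<-T\}$ for $T$ large. Apply Stokes' theorem to their truncations at a much lower level, and use plurifine locality. It follows that the measures $(b'_{v_i})^j\wedge\beta^{k-j}$, $i=1,2$, have the same mass on $K'$.

As $L\to\infty$, the lower limit of the first mass is at least $\int_{K'}b_u^j\wedge\beta^{k-j}$. On the other hand,
\[
b'_{v_2}\leq(1-\delta)b_{u'}+\delta\,\Omega_{\max(u',-L/\delta)} .
\]
By \eqref{finite}, the second mass is at most $\int_{K'}b_{u'}^j\wedge\beta^{k-j}+C\delta$. Let $\delta\to0$, and then exchange $u$ and $u'$. This proves the claim.

4. {\em Conclusion.} By step 3 and (P3), inequality \eqref{abp} becomes
\[
\int_{\{u'<0=u\}}(b-\tfrac s2\beta)\wedge b^{k-1}\leq\frac s2\int_{\{u<0\}}\beta\wedge b_u^{k-1}+1\leq\frac s2D(u)+1 .
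\]
Outside $K$ we have $b\geq s\beta$ and $b\geq(s/3A)\Omega$, so the integrand on the left is at least a fixed positive multiple of $\Omega^k$. Since $\{w_H<0\}\subset\{u'<0\}$, this bounds $D(w_H)$ independently of $H$.
\end{proof}

\begin{proposition}\label{ext}
Let $Z\subset\{\rho\geq s_0\}$ be a non-compact irreducible component of $P(f)$, where $f\in\A$. Then there exist:
\begin{itemize}
\item a function $f_Z\in\A$ with $Z\not\subset P(f_Z)$;
\item an analytic subset $Z'\subsetneq Z$, each irreducible component of which is compact or contained in $P(f_Z)$;
\item a number $\e_Z>0$ and a continuous function $g$ on a neighbourhood of $Z\setminus Z'$ in $\tM$, with $\alpha+dd^cg\geq\e_Z\tom$.
\end{itemize}
Moreover, for each compact $K$ there is $N$ such that $g$ is defined on $K\cap\{\ell_Z<N\ell_{Z'}\}$ and satisfies $N\ell_{Z'}\leq g\leq\ell_{Z'}/N$ there.
\end{proposition}

\begin{proof}
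Let $k=\dim Z$ and $q=n-k$.

1. {\em The function $f_Z$.} Replacing $f$ by $f_c$ with $c$ small, we may assume that $f$ has analytic singularities. Let $1/c'$ be its log canonical threshold at the generic point of $Z$. Then $\J'=\J(f/c')$ is generically the reduced ideal of $Z$, so its 1-jets have generic rank $q$ along $Z$.

Choose $c_1$ so small that the local pieces $c_1\log|F_j|+u_j$ of $V_{c_1}$ satisfy $\alpha+dd^cu_j\geq\tom$ near $Z$. Let $d$ be the order of $\J=\J(V/c_1)$ along $Z$, and let $p$ be the generic rank of its $d$-jets along $Z$. Finally, choose $c_2>\nu(V,Z)$.

Let $f_Z$ be the sum of $V_{c_2}$ and the two functions given by Lemma \ref{jets} for $(\J',1,q)$ and $(\J,d,p)$. The set $Z^0=Z\setminus P(f_Z)$ is smooth. Over it, the degree $d$ Taylor terms of the sections of $\J$ form a subbundle $\mathcal F\subset\operatorname{Sym}^dT^*\tM$ of rank $p$.

2. {\em A potential on $Z^0$.} Let $\Phi_j$ be the $p$-th exterior power of the surjection $\Hh_j\to\mathcal F$. Elements of $\m_x\J_x$ have no Taylor term of degree $d$. Hence \eqref{compare}, used with jet order $0$, shows that the functions $(c_1/p)\log|\Phi_j|_\omega+u_j$ satisfy the same inequalities on overlaps as the pieces of $V_{c_1}$. Let $\chi$ be their regularized maximum. It is bounded above by Cauchy's estimates.

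Let $\Theta$ be the first Chern form of $\mathcal F$ for the metric induced by $\omega$. Curvature decreases in subbundles, so $\Theta\leq C\omega$. On $Z^0$ we thus have closed forms
\[
\beta_0=\alpha+(c_1/p)\Theta\leq C\tom,\qquad\beta=\beta_0+dd^c\chi\geq\tom .
\]
For small $\e>0$, the closed form $a=\alpha+dd^cV_{c_2}-3\e\beta_0$ satisfies $a\geq\tom/2-C\omega$. Take a resolution $\hat Z$, isomorphic to $Z$ over $Z^0$, on which $\J(V/c_2)$ and the ideal of the coefficients of the $\Phi_j$ are invertible. The forms $a$ and $\beta$ extend smoothly from $Z^0$ to $\hat Z$. Let $w$ be given by Proposition \ref{morse} for $\tau=\e$. Then $g_0=V_{c_2}+w+3\e\chi-C$ satisfies
\[
g_0\leq0,\qquad\alpha+dd^cg_0\geq2\e\tom\quad\text{on }Z^0,
\]
and $\rho$ is bounded on each Lelong set of $g_0$ in $Z^0$.

3. {\em Regularization and extension.} Repeat the construction of Lemma \ref{reg} for $g_0$, with $\eta=2\e\tom-\alpha$, a new small radius $r$, and then a much smaller $c$. This time, use an orthonormal basis $\sigma_j$ of the holomorphic $k$-forms on $Z^0\cap B_j$ which are $L^2$ for the weight $e^{-2(g_0-q_j)/c}$. The manifold $Z^0\cap B_j$ admits a complete K\"ahler metric, so the $L^2$ estimate for $(k,1)$-forms holds on it with constants independent of $Z$ \cite[Ch. VIII]{D3}. As before, the functions $c\log|\sigma_j|_\omega+q_j$ differ by at most $C(c+r^3w_j)$ on overlaps. The same estimate shows that $\sigma_j(x)\neq0$ if $\nu(g_0,x)<c$.

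Each $B_j$ lies well inside a ball of the covering used for $\J'$. Let $F'$ be the corresponding generating basis of $\J'$. Then $|F'|\leq e^{C\lambda^\rho}$. By \eqref{compare}, the values of $\log|\Lambda^qdF'|$ on $Z$ for different such balls differ by at most $C\lambda^\rho$.

For an element $\sigma$ of $\sigma_j$ and a $q$-tuple $F_I'$ of elements of $F'$, consider the function $\sigma\wedge dF_I'/dz$ on $Z^0\cap B_j$. We extend it by the Ohsawa--Takegoshi--Manivel theorem \cite{D2}. For a $q$-tuple $F$ on a ball with $|F|\leq1/e$, this theorem extends a holomorphic function $h$ on $\{F=0,\ \Lambda^qdF\neq0\}$ to a function $\tilde h$ with
\[
\int\frac{|\tilde h|^2}{|F|^{2q}\log^2|F|}\leq C\int_{\{F=0,\,\Lambda^qdF\neq0\}}\frac{|h|^2}{|\Lambda^qdF|^2}.
\]
We rescale the entries of $F_I'$, put $h=0$ off $Z$, and take the extension of minimal norm. Along a local component of $Z$ where $dF_I'$ vanishes identically, the weight on the left is not integrable, so $\tilde h$ vanishes there too.

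The extension is linear in $\sigma$, and the squared sup norms of the elements of $F'$ on $B_j$ have sum at most $e^{C\lambda^\rho}$. Hence the extensions form a holomorphic map $H_j:B_j\to\ell^2$, with
\[
|H_j|\asymp|\sigma_j|\,|\Lambda^qdF'|\ \text{ on }Z^0,\qquad
c\log|H_j|\leq(Cr^2+C(r)c)\lambda^\rho\ \text{ near }\overline{B_j'} .
\]
For $c$ small, all the new errors are $O(r^3w_j)$. So, with $u_j$ as in Lemma \ref{reg} and after subtracting a constant, the functions $g_j=c\log|H_j|+u_j$ satisfy $g_j\leq-1$ and $\alpha+dd^cg_j\geq\e\tom$ on $B_j'$. They also satisfy $g_j\leq g_l-3c$ at the points of $Z$ near $\partial B_j'\cap\overline{B_l''}$.

The zero sets of the $H_j$ on $Z$ patch to an analytic set $Z'$. The set $Z'\cap Z^0$ lies in a Lelong set of $g_0$, so the components of $Z'$ meeting $Z^0$ are compact. On a compact set, $H_j$ is Lipschitz, and $|H_j|$ is bounded below on $Z$ by a power of $e^{\ell_{Z'}}$. Therefore, where $\ell_Z<N\ell_{Z'}$ with $N$ large, $g_j$ differs by less than $c$ from its value at a nearest point of $Z$. On this set $g=\max_j g_j|_{B_j'}$ is continuous and has all the required properties.
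\end{proof}

\subsection{Creating poles}

Let $W\subset\tM$ be a compact analytic set, $N>0$ and $\e>0$. Let $U_{W,N,\e}$ be the largest $\e\alpha$-psh function $U\leq0$ on $\tM$ with $\nu(U,\cdot)\geq N$ on $W$. We shall see that such functions exist. By the Schwarz lemma, for a compact set $\Sigma$ and an $\e\alpha$-psh $U\leq0$ with $\e\leq1$,
\begin{equation}\label{schwarz}
\nu(U,\cdot)\geq N\text{ on }\Sigma\quad\Longrightarrow\quad U\leq N\ell_\Sigma+C(N,\Sigma).
\end{equation}
So the supremum belongs to the family. Put $\tM_m=\{m\leq\rho\leq m+1\}$.

\begin{proposition}\label{poles}
There is $\Lambda=\Lambda(W,N)$ such that the following holds for $U=U_{W,N,\e}$, all $\e\leq1$ and all $c>0$. With at most $\Lambda/c^n$ exceptions, every integer $m$ with $\e\lambda^m\geq\Lambda c$ satisfies
\begin{equation}\label{ball}
\sup_{B(x,t)}U\geq\e\sup_{B(x,t)}V+c\log t-\Lambda\e\lambda^m\qquad(x\in\tM_m,\ 0<t<t_0).
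\end{equation}
In particular $U\not\equiv-\infty$.
\end{proposition}

\begin{proof}
1. {\em An obstacle problem.} For large $H$, let $f_H=\chi_H(N\hat\ell_W)$, where $\chi_H$ is smooth, convex, at least $-H$, constant near $-\infty$, and equal to the identity on $[1-H,0]$. Let $K$ be the support of $\hat\ell_W$. We have $\alpha\leq C\omega$ and $dd^cf_H\geq-C\omega$ on $K$, and
\[
\int_K(C\omega+dd^cf_H)^n\leq\Lambda_0
\]
with $\Lambda_0$ independent of $H$. Indeed, on a resolution, $dd^cf_H$ is the sum of a bounded form and a positive form of rank one and bounded mass.

For a large integer $L$, resolve the singularities of $S^Lv$ over $\{\rho>-L\}$. Let $\beta\geq\e\tom$ be the smooth part of $\e(\alpha+dd^cS^Lv)$ on the resolution. Let $G$ be the largest $\beta$-psh function such that
\[
G\leq\min(0,f_H-\e S^Lv),\qquad G\leq-H\ \text{ on }\{\rho<1-L\}.
\]
The steps from the proof of Proposition \ref{morse} are competitors. Hence $G\geq-H$, and $G=0$ for $\rho$ large. By (P3), $\beta_G^n=\beta^n$ on $\{G=0\}$. By (P2) and (P3), the mass of $\beta_G^n$ on $\{G<0,\ \rho>1-L\}$ is at most $\Lambda_0$.

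2. {\em The lower end is negligible.} Put $T=\sum_{i=0}^{n-1}\beta_G^i\wedge\beta^{n-1-i}$. Fix $H$ and a large $R$, and let $L\to\infty$. After translation by $\gamma^L$, the form $\beta$ is $\lambda^{-L}$ times a fixed form on a fixed manifold. So, by the Chern--Levine--Nirenberg inequality, each product containing a factor $\beta$ has mass $o(1)$ on $\{1/2\leq\rho+L\leq4R\}$. Now remove the factors $\beta_G$ one at a time, integrating by parts against cut-offs and powers of $\omega$. This gives
\[
\int_{\tM_m}\omega\wedge T\leq C_H+o(1)\qquad(R\leq m+L\leq3R),
\]
with $C_H$ independent of $R$ and $m$.

Choose cut-offs $\chi_1,\chi_2$ which are fixed functions of $(\rho+L)/R$, where $\chi_1$ rises from 0 to 1 on $[1,2]$ and $\chi_2$ falls from 1 to 0 on $[2,3]$. We have $dd^c(G+H)^2\geq2dG\wedge d^cG-2H\beta$, and $G+H$ vanishes on $\{\rho<1-L\}$. Therefore
\[
2\int\chi_2\,dG\wedge d^cG\wedge T\leq\int(G+H)^2dd^c\chi_2\wedge T+o(1)\leq C_H'+o(1).
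\]
By the Cauchy--Schwarz inequality,
\[
\Big|\int\chi_1(\beta_G^n-\beta^n)\Big|=\Big|\int d\chi_1\wedge d^cG\wedge T\Big|\leq C_H''R^{-1/2}+o(1).
\]
Choose $R$, and then $L>2R+H$, so that this is at most 1. By step 1,
\begin{equation}\label{defect}
\int_{\{G<0,\ \rho>-H\}}\beta^n\leq\Lambda_0+1 .
\end{equation}
The function $U_H=\e S^Lv+G$ descends to an $\e\alpha$-psh function on $\{\rho>-H\}$, and $U_H\leq f_H$.

3. {\em Counting.} The difference between the supremum and the mean of $V$ on a ball $B(x,t)$, $x\in\tM_m$, is at most $C\lambda^m$, uniformly in $t<t_0$. By \eqref{v}, $S^Lv\geq V-C\lambda^\rho$. So, for $\Lambda$ large, $S^Lv\geq\sup_{B(x,t)}V-\Lambda\lambda^m$ on half of the volume of the ball. If $U_H$ violates \eqref{ball} on this ball, then $G<c\log t$ on that half.

Suppose this happens for $p$ balls, lying in well separated shells $\tM_m$ with $\e\lambda^m\geq\Lambda c$. The function \eqref{test} is then $\beta$-psh. For $H$ large, \eqref{count} and \eqref{defect} give $pc^n\leq C(\Lambda_0+1)$.

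Now fix any $p$ such balls with $pc^n>C(\Lambda_0+1)$. On one of them, $U_H$ satisfies \eqref{ball} for a sequence $H\to\infty$. A subsequence converges in $L^1_{\rm loc}$ to an $\e\alpha$-psh function on $\tM$ which is at most $N\hat\ell_W$. By Hartogs' lemma the limit satisfies \eqref{ball} on that ball, and hence so does $U$. Enlarging $\Lambda$ gives the statement.
\end{proof}

Let $Z$ be a closed irreducible subvariety on which $\rho$ is not bounded above. Apply \eqref{ball} at very general points of $Z$, and let $t\to0$ and then $c\to0$. We obtain
\begin{equation}\label{generic}
\nu(U_{W,N,\e},Z)\leq\e\,\nu(V,Z).
\end{equation}

\begin{definition}
A compact set $\Sigma\subset\tM$ is {\bf small} if there are $W$ and $N$ such that $\nu(U_{W,N,\e},\cdot)\geq1$ on $\Sigma$ for all sufficiently small $\e$. A function $f$ is {\bf tame} on $K$ if $f\geq N\ell_\Sigma$ on $K$ for some $N$ and some small $\Sigma$.
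\end{definition}

Since $U_{W,tN,t\e}=tU_{W,N,\e}$, the number 1 in this definition can be replaced by any positive number. Compact analytic sets are small, and so are translates and finite unions of small sets. Small sets have measure zero. By \eqref{generic}, they are nowhere dense in any $Z$ as above.

\begin{lemma}\label{cut}
Let $K\subset X$ be compact, $\Sigma$ small, and $N,\delta>0$. There are quasi-psh functions $G,E\leq0$ on $X$ with $dd^cG,\,dd^cE\geq-\delta\tom$, such that $G$ is tame on $K$,
\[
G-E\leq N\ell_\Sigma\ \text{ on }K,\qquad\text{and}\qquad G\geq E\ \text{ for large }\rho .
\]
\end{lemma}

\begin{proof}
Choose $W$ and $N'$ such that $U_\e=U_{W,N',\e}$ has Lelong numbers at least $N+1$ on $\Sigma$ for all small $\e$. Use Lemma \ref{reg} with $\eta=-\alpha$, and put
\[
G=(U_\e)^{2c}-C_1,\qquad E=(\e V)_{c/n}-\delta'\lambda^\rho .
\]
Choose $c<1/2$ and $\delta'$ small, and then $\e$ much smaller. Then the Hessian bounds hold, and $\e\nu(V,\cdot)<c/n$ on $K^+$. In particular $E$ is bounded on $K$. By \eqref{schwarz}, $\K_{2c}U_\e\leq N\ell_\Sigma+C$. So $G-E\leq N\ell_\Sigma$ on $K$ for $C_1$ large.

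For large $\rho$, \eqref{ball} gives $\K_{2c}U_\e\geq\K_c(\e V)-\Lambda\e\lambda^\rho$. Hence $G-E\geq(\delta'-C_2\e)\lambda^\rho-C_3$ there, with $C_2$ independent of $\e$. This is eventually positive.

Finally, $G\geq(U_\e)_{2c/n}-C$ on $K$. By the \L ojasiewicz inequality, it remains to show that $\Sigma'=K^+\cap P((U_\e)_{2c/n})$ is small. For $\e'<\e$, maximality gives $U_{\e'}+(\e-\e')V\leq U_\e$. Thus $\nu(U_{\e'},\cdot)\geq2c/n-c/n$ on $\Sigma'$, as required.
\end{proof}

\subsection{A tame potential on a half of the covering}

Put $K_R=\{0\leq\rho\leq R\}$. A {\bf $\delta$-pair on $K_R$} consists of quasi-psh functions $G_*\leq\psi\leq0$ on $X$ such that $G_*$ is tame on $K_R$ and $dd^cG_*\geq-\delta\tom$.

\begin{lemma}\label{improve}
For each $R>0$ there is $\e(R)>0$ with the following property. For any $R'\geq R$ and $\delta>0$, every $\delta$-pair $(\psi,G_*)$ on $K_{R'}$ can be replaced by a $2\delta$-pair $(\psi',G_*')$ on $K_{R'}$ such that:
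\begin{description}
\item[(a)] $\alpha+dd^c\psi'\geq(\e(R)-2\delta)\tom$ on $\{0<\rho<R\}$;
\item[(b)] if $\alpha+dd^c\psi\geq h\tom$ on an open set, for a constant $h\leq\e(R)$, then $\alpha+dd^c\psi'\geq(h-2\delta)\tom$ on that set.
\end{description}
\end{lemma}

\begin{proof}
Write $K=K_R$.

1. {\em A stratification.} We construct polar sets $Y_0\supset Y_1\supset\cdots$ of functions in $\A$, starting from $Y_0=P(v)$. Consider the finitely many non-compact components of $Y_i$ which meet $K^+$. If there are none, stop. Otherwise choose $f\in\A$ for which the set $\mathcal Z_i$ of those components not contained in $P(f)$ is non-empty and minimal. By minimality, no member of $\mathcal Z_i$ lies in $P(f+f_Z)$ for any $Z\in\mathcal Z_i$. Put
\[
Y_{i+1}=Y_i\cap P\Big(f+\sum_{Z\in\mathcal Z_i}f_Z\Big).
\]
On $K^+$, the set $Y_i$ is the union of $Y_{i+1}$, the members of $\mathcal Z_i$, and a compact analytic set. For $Z\in\mathcal Z_i$, the non-compact components of $Z'$ lie in $Y_{i+1}$. The process stops, because decreasing sequences of analytic sets are stationary near $K^+$. Let $\e(R)$ be the minimum of 1 and the numbers $\e_Z$ which occur.

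We now modify the pair once for each such $Z$, and once more at the end. The number of modifications is fixed. Each adds functions whose Hessians have arbitrarily small negative part, and we keep the total of these losses below $\delta$.

Say that $\psi$ is {\em positive near} $Y$ if the inequality in (a), with only the losses incurred so far, holds on $\{0<\rho<R\}\cap\{\ell_Y<N\ell_\Sigma\}$ for some small $\Sigma$ and some $N\geq1$. Enlarging $\Sigma$ or $N$ preserves this. For the last $Y_i$ the condition holds vacuously. We proceed by descending induction on $i$.

2. {\em Adding one component.} Let $\psi$ be positive near $Y_{i+1}$, and let $Z\in\mathcal Z_i$, with $Z'$ and $g$ as in Proposition \ref{ext}. We may assume that $\Sigma$ contains the compact components of $Z'$ meeting $K^+$, and that $G_*\geq N\ell_\Sigma$ on $K$. On the open set
\[
O=\{0<\rho<R\}\cap\{\ell_{Y_{i+1}}>2N\ell_\Sigma\}
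\]
we have $\ell_{Z'}\geq2N\ell_\Sigma$. So there are $N_1,N_2$ such that $g+G_*\geq N_2\ell_\Sigma$ on $O\cap\{\ell_Z<N_1\ell_\Sigma\}$.

Take $G,E$ from Lemma \ref{cut} for $K_{R'}$, $\Sigma$ and $N_2$. Choose $R''>R'$ with $G\geq E$ for $\rho\geq R''$. Take $\hat\ell_Z$, and the constant $N'$ of Proposition \ref{ext}, for the compact set $\{-1\leq\rho\leq R''+1\}$. For small $\kappa>0$ we have $\kappa\hat\ell_Z\geq g$ on the part of this set where $2N'\ell_{Z'}<\ell_Z<N'\ell_{Z'}$. Define
\[
\psi'=\max\big(\psi+G,\ \ \psi+E+\kappa\hat\ell_Z,\ \ G_*+E+g\big),\qquad G_*'=G_*+G .
\]
The last two terms are omitted for $\rho\geq R''+1$, and the last one is also omitted outside the tube $\{\ell_Z<N'\ell_{Z'}\}$.

The first term is the largest for $\rho\geq R''$. Near the boundary of the tube, away from $Z'$, the second term is at least the third. So $\psi'$ is quasi-psh off $Z'$. It is bounded above, and therefore extends across $Z'$ with the same Hessian bounds. Each of the three terms satisfies the inequality in (b).

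On $O\cap\{\ell_Z<N_3\ell_\Sigma\}$, with $N_3$ large, both $G-E$ and $\kappa\hat\ell_Z$ are at most $N_2\ell_\Sigma$. There $\psi'$ equals the third term. Thus $\psi'$ is positive near $Z$, and it stays positive wherever $\psi$ was. After treating all $Z\in\mathcal Z_i$, we obtain positivity near $Y_i$.

3. {\em The open stratum.} Let $\psi$ be positive near $Y_0$. On $K\cap\{\ell_{Y_0}>2N\ell_\Sigma\}$ we have $v+G_*\geq N_2\ell_\Sigma$, after enlarging $\Sigma$. With $G,E$ from Lemma \ref{cut}, put $\psi'=\max(\psi+G,\ G_*+E+v)$ and $G_*'=G_*+G$. By \eqref{v}, (b) holds, and (a) holds off $\Sigma$. Since $\psi'$ is quasi-psh and $\Sigma$ has measure zero, (a) holds across $\Sigma$ too.
\end{proof}

\begin{proposition}\label{half}
There are $\e>0$ and a quasi-psh $\psi\leq0$ on $\{\rho>0\}$ which is tame on $\tM_1$ and satisfies $\alpha+dd^c\psi\geq2\e\tom$.
\end{proposition}

\begin{proof}
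Cut $v$ off in the region $\{\rho<s_0\}$, where it is smooth, and apply a negative power of $S$. For every $R$ this gives a function $Q_R\leq0$ which vanishes on $\{\rho\leq R\}$, and satisfies $\alpha+dd^cQ_R\geq\tom$ for large $\rho$ and $dd^cQ_R\geq-C\tom$ everywhere. Here and below $C$ is independent of $R$. Choose $R_1>2$ such that $\alpha+dd^cQ_2\geq\tom$ for $\rho>R_1-1$.

Let $R>R_1$. Starting from the pair $(0,0)$ and a very small $\delta$, apply Lemma \ref{improve} first for $R$ and then for $R_1$, both times with $R'=R$. The resulting function $\psi'$ is tame on $K_R$. By Lemma \ref{cut}, choose $G,E$ with very small Hessian loss and with $G-E\leq\psi'$ on $K_R$. Put
\[
\psi_R=Q_R+\max(\psi'+E,G).
\]
This function is tame on $K_R$. It equals $\psi'+E$ on $K_R$, and $Q_R+G$ for large $\rho$. So there is $R^*>R$ such that
\[
\alpha+dd^c\psi_R\geq
\begin{cases}
\e(R_1)\tom/2&\text{for }0<\rho<R_1,\\
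0&\text{for }0<\rho<R,\\
\tom/2&\text{for }\rho>R^*,\\
-C\tom&\text{everywhere.}
\end{cases}
\]
Let $\bar\psi$ be the average of $p$ such functions with disjoint intervals $[R,R^*]$, and put $\psi=\tau Q_2+(1-\tau)\bar\psi$. Then $\alpha+dd^c\psi$ is at least $((1-\tau)\e(R_1)/2-C\tau)\tom$ for $0<\rho<R_1$, and at least $(\tau-C/p)\tom$ for $\rho>R_1-1$. Take $\tau$ small, and then $p$ large.
\end{proof}

\subsection{Gluing the translates}\label{s-glue}

\begin{lemma}\label{glue}
Let $\psi\leq0$ satisfy $\alpha+dd^c\psi\geq2\e\tom$ on $\{\rho>0\}$. Let $G_i\leq0$, $i\geq0$, be quasi-psh on $\{\rho>0\}$, with $G_i\leq S\psi$ on $\{0<\rho<1\}$. Suppose that for every $k$ the partial sums of $H_k=\sum_{i\geq k}S^iG_i$ have $dd^c\geq-\e\tom$ on $\{\rho>-k\}$. Then $\Env_\e\geq\psi+H_0$ on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
On each component of $\{\rho>-k\}$, the function $f_k=S^k\psi+H_k$ satisfies $\alpha+dd^cf_k\geq\e\tom$ or is identically $-\infty$. Since $\psi+G_k\leq S\psi$ on $\{0<\rho<1\}$, we have $f_k\leq f_{k+1}$ on $\{-k<\rho<1-k\}$. Hence $\max(f_0,\dots,f_k)$, with each term taken where it is defined, has the same Hessian bound on $\{\rho>-k\}$. The upper regularization of the increasing limit is identically $-\infty$ or a competitor for $\Env_\e$.
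\end{proof}

\begin{proof}[The proof of Theorem \ref{thmA}]
Take $\psi$ and $\e\leq 1$ from Proposition \ref{half}. Then $S\psi$ is tame on $\tM_0$. By \eqref{schwarz} there are $W,N,C$ such that, for all small $\delta>0$, the functions
\[
G_i=U_{W,N,\e_i}-C,\qquad\e_i=\delta\lambda^{-i/2},
\]
are at most $S\psi$ on $\tM_0$. The function $S^iG_i$ is $\e_i\alpha$-psh, so Lemma \ref{glue} applies for small $\delta$.

For large $i$, Proposition \ref{poles} with $c=1$ provides an $m\in[i,i+\Lambda+1]$ satisfying \eqref{ball}. So the supremum of $S^iG_i$ over a fixed compact set is at least $-C'(\e_i+\lambda^{-i})$. By the compactness of normalized quasi-psh functions, the series $H_0$ converges in $L^1_{\rm loc}(\tM)$. Its Lelong numbers are then the sums of those of its terms.

Suppose that $Z$ is a non-compact irreducible subvariety with $\nu(\Env_\e,Z)>0$. Then $\rho$ is bounded below on $Z$, hence unbounded above. After a translation, $Z$ meets $\{1<\rho<2\}$. There $\psi$ is locally bounded at a general point of $Z$, because small sets are nowhere dense in $Z$. By Lemma \ref{glue} and \eqref{generic},
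\[
\nu(\Env_\e,Z)\leq\nu(H_0,Z)\leq\nu(V,Z)\sum_i\e_i .
\]
The number $\e$ does not depend on $\delta$. Letting $\delta\to0$ gives a contradiction.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thmB}]
By Theorem \ref{thmA}, after replacing $V$ by $\Env_\e$ and rescaling $\omega$, we may assume that the Lelong sets of $V$ in \eqref{setup} have compact irreducible components. We redefine $v$ and $\Lambda$ accordingly. Then on any compact set, each $V_c$ is bounded below by $N\ell_W$ for some compact analytic $W$, and hence by a compactly supported quasi-psh function $N\hat\ell_W$.

1. {\em A lower bound for $\Env_{1/2}$.} We apply Lemma \ref{glue} to $\psi=v$. Choose $W$ and $N$ with $Sv\geq(N-1)\ell_W$ on $\tM_0$. Fix a small $c<1/2$. For a large integer $i_0$, put
\[
m_i=i+i_0,\qquad\e_i=\lambda^{-m_i},\qquad U_i=(U_{W,N,\e_i})^{2c}-C_1 .
\]
By \eqref{schwarz}, there is $C_1$, independent of $i$ and $i_0$, for which $U_i\leq Sv$ on $\tM_0$.

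By Proposition \ref{poles}, \eqref{ball} holds on some shell $\tM_{m_i+b_i}$, where $b_i$ lies in a finite range independent of $i$ and $i_0$. Note that $\e_iV=V\circ\gamma^{-m_i}$. On that shell we therefore have
\[
U_i\geq(\K_cV)\circ\gamma^{-m_i}-C\geq V_{c/n}\circ\gamma^{-m_i}-C'\geq F\circ\gamma^{-m_i},
\]
where $F\leq0$ is a compactly supported quasi-psh function independent of $i$ and $i_0$.

Let $G_i=U_i$ below that shell, and $G_i=\max(U_i,F\circ\gamma^{-m_i})$ on and above it. Then $G_i=0$ for $\rho\geq m_i+C$, and
\[
dd^cG_i\geq-C\e_i\tom-2Ac\,\omega .
\]
On $\{\rho>-k\}$ we have $\omega\leq\lambda^k\tom$. So the partial sums of $H_k$ satisfy
\[
dd^c\geq-\frac{C\lambda^{-i_0}+2Ac}{1-\lambda^{-1}}\,\tom\geq-\frac12\tom ,
\]
if we choose $c$ small and then $i_0$ large. All terms of $H_0$ vanish for $\rho\geq i_0+C$. Lemma \ref{glue} now shows that $V':=\Env_{1/2}\geq v$ for large $\rho$. Since $V'$ is automorphic, there is a compactly supported quasi-psh $F'\leq0$ with $V'\geq F'$ on $\tM_0$.

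2. {\em Averaging.} For a large integer $R$, define
\[
\Psi_R=
\begin{cases}
\max(V',F')&\text{for }\rho\leq1,\\
V'&\text{for }0\leq\rho\leq R+1,\\
\max(V',S^{-R}F')&\text{for }\rho\geq R .
\end{cases}
\]
This function is supported in $\{-C\leq\rho\leq R+C\}$. The current $\alpha+dd^c\Psi_R$ is at least $\tom/2$ for $0<\rho<R+1$, and at least $-C\tom$ everywhere. Here $C$ is independent of $R$.

Apply Lemma \ref{reg} with $\eta=h(\rho)\tom-\alpha$, where $h$ is a smooth minorant of these bounds, equal to $1/2$ on $[1,R]$ and bounded in $C^1$ uniformly in $R$. Take $\delta$ and $c$ small and independent of $R$. Off the support of $\Psi_R$, the function $(\Psi_R)_c$ is smooth and lies between $-A(c+\lambda^\rho)$ and $0$. We can therefore glue $(\Psi_R)_c-1$ to $0$ near both ends of the support, by a regularized maximum with a smooth function.

The result is a function $\Psi'$ with analytic singularities, supported in $\{-C\leq\rho\leq R+C\}$, such that $\alpha+dd^c\Psi'$ is at least $\tom/4$ for $1<\rho<R$ and at least $-C\tom$ everywhere. The new $C$ is still independent of $R$. Near any point, $R-O(1)$ of the functions $S^k\Psi'$ satisfy the first inequality, and only $O(1)$ others are non-zero. For $\Psi=\Psi'/R$ this gives
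\[
\alpha+dd^c\sum_kS^k\Psi\geq\Big(\frac14-\frac{C'}R\Big)\tom ,
\]
which is positive for large $R$.
\end{proof}

\subsection{The blow-ups}\label{s-end}

\begin{proof}[The proof of Theorem \ref{main}]
Assume (b). An LCK form on $M'$ dominates $\mu^*\omega$ for some Hermitian form $\omega$ on $M$. Its direct image is therefore an LCK current with Lee form $\theta$.

Assume (a). If $\theta$ is exact, the statement is proved in \cite[\S3]{DP}. Otherwise the rank is one. Let $\Psi$ be given by Theorem \ref{thmB}, and let $\J$ be its ideal, whose zero set is compact. The locally finite product $\prod_k(\gamma^k)^*\J$ descends to a coherent ideal on $M$. By Hironaka's theorem it becomes invertible under a composition $\mu:M'\to M$ of blow-ups, with smooth connected centres lying over its zero set. Each factor then becomes invertible on the cyclic covering of $M'$. Hence
\[
\mu^*\Big(\alpha+dd^c\sum_kS^k\Psi\Big)=\beta+[D],
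\]
where $D$ is a real divisor, and $\beta\geq\e\mu^*\tom$ is smooth, closed and automorphic.

A connected lift of a centre is irreducible, and maps properly into a locally finite union of compact analytic sets. So it is compact, and $\theta$ is exact on the centre. The $i$-th exceptional divisor therefore lifts to a disjoint union of translates of a compact divisor $E_i$. Let $\Theta_i^0$ be a curvature form of $\mathcal O(-E_i)$ which is supported near $E_i$ and positive on the fibres of that blow-up, as in \cite[\S3]{OVV}. The form
\[
\Theta_i=\sum_k\lambda^{-k}(\gamma^k)^*\Theta_i^0
\]
is closed and automorphic. For $1\gg\e_1\gg\e_2\gg\cdots>0$, the form $\e\mu^*\tom+\sum\e_i\Theta_i$ is positive definite, because this need only be checked on a compact fundamental domain. So $\beta+\sum\e_i\Theta_i$ is an automorphic K\"ahler form. Multiplied by $\lambda^{-\rho}$, it descends to an LCK form on $M'$ with Lee form $\mu^*\theta$.
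\end{proof}

{\small
\begin{thebibliography}{BEGZ}

\bibitem[BT]{BT} E. Bedford, B. A. Taylor, {\em Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. {\bf 72} (1987), 225--251.

\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, {\em Monge--Amp\`ere equations in big cohomology classes}, Acta Math. {\bf 205} (2010), 199--262.

\bibitem[CT]{CT} T. C. Collins, V. Tosatti, {\em K\"ahler currents and null loci}, Invent. Math. {\bf 202} (2015), 1167--1198.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. {\bf 27} (1992), 1--67.

\bibitem[DDL]{DDL} T. Darvas, E. Di Nezza, C. H. Lu, {\em Relative pluripotential theory on compact K\"ahler manifolds}, arXiv:2303.11584.

\bibitem[D1]{D1} J.-P. Demailly, {\em Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. {\bf 1} (1992), 361--409.

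\bibitem[D2]{D2} J.-P. Demailly, {\em On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, in: Complex analysis and geometry, Progr. Math. {\bf 188}, Birkh\"auser, 2000, 47--82.

\bibitem[D3]{D3} J.-P. Demailly, {\em Complex analytic and differential geometry}, online book.

\bibitem[DP]{DP} J.-P. Demailly, M. P\u aun, {\em Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. {\bf 159} (2004), 1247--1274.

\bibitem[DT]{DT} E. Di Nezza, S. Trapani, {\em Monge--Amp\`ere measures on contact sets}, arXiv:1912.12720.

\bibitem[K]{K} C. O. Kiselman, {\em The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. {\bf 49} (1978), 137--148.

\bibitem[LL]{LL} J.-M. Lasry, P.-L. Lions, {\em A remark on regularization in Hilbert spaces}, Israel J. Math. {\bf 55} (1986), 257--266.

\bibitem[OV]{OV} L. Ornea, M. Verbitsky, {\em Principles of locally conformally K\"ahler geometry}, Progr. Math. {\bf 354}, Birkh\"auser, 2024; arXiv:2208.07188.

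\bibitem[OVV]{OVV} L. Ornea, M. Verbitsky, V. Vuletescu, {\em Blow-ups of locally conformally K\"ahler manifolds}, Int. Math. Res. Not. (2013); arXiv:1108.4885.

\bibitem[P]{P} D. Popovici, {\em Sufficient bigness criterion for differences of two nef classes}, Math. Ann. {\bf 364} (2016), 649--655.

\bibitem[S]{S} H. Shimobe, {\em Bimeromorphic geometry of locally conformally K\"ahler manifolds}, Ph.D. thesis, Osaka University, 2018, doi:10.18910/70672.

\bibitem[T]{T} V. Tosatti, {\em Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\end{thebibliography}
}

\end{document}
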